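\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\OO}{\mathcal O}
\newcommand{\rdup}[1]{\left\lceil{#1}\right\rceil}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\title[The moduli part for non-effective boundaries]
{The moduli part of the canonical bundle formula for non-effective boundaries}
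\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The moduli part of an lc-trivial fibration $(X,B)\to Z$ is known to be
b-semi-ample when $B$ is effective on the generic fibre. We treat boundaries
with negative coefficients. We prove b-semi-ampleness under a slight
strengthening of Ambro's rank one condition, given a good minimal model of one
lc pair on the generic fibre. The strengthened condition is automatic if the
generic fibre is log smooth and no coefficient is a negative integer.

A coefficient $-1$ can destroy semi-ampleness. We show that the theorem of
Birkar and Chen, that small perturbations of the moduli part are semi-ample,
nevertheless holds for every lc-trivial fibration.
\end{abstract}

\maketitle

\section{Introduction}

\textbf{The semi-ampleness conjecture.}
The ground field is $\C$. Consider a contraction $f\colon X\to Z$ of normal
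projective varieties and a $\Q$-divisor $B$, not necessarily effective, with
$K_X+B\sim_\Q f^*N$. Write $(F,B_F)$ for the geometric generic fibre.
Following \cite{Am04}, \cite{FG}, we call $f$ an \emph{lc-trivial fibration}
if $(F,B_F)$ is sub-lc and a crepant log resolution $(F',B')$ satisfies the
\emph{rank one condition}
\begin{equation}\label{e-rank}
h^0\big(F',\rdup{-B'^{<1}}\big)=1 .
\end{equation}
This condition is automatic when $B_F\ge 0$.

For a prime divisor $P\subset Z$, let $t_P$ be the lc threshold of $f^*P$ with
respect to $(X,B)$ over the generic point of $P$. The \emph{discriminant part}
is $B_Z=\sum(1-t_P)P$, and the \emph{moduli part} is $M_Z=N-K_Z-B_Z$. The same
recipe gives $B_Y$ and $M_Y$ on every birational model $Y\to Z$. There is a
resolution $Y\to Z$ such that $M_Y$ is nef and pulls back to the moduli part on
all higher models \cite{Ka98}, \cite{Am04}, \cite{Ko07}, \cite{FG}. Such a $Y$
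is called an \emph{Ambro model}.

\begin{conj}[cf. \cite{PS}, \cite{FG}]\label{conj}
The divisor $M_Y$ on an Ambro model is semi-ample.
\end{conj}

For klt pairs with $B\ge0$, Ambro \cite{Am05} showed that $M_Y$ is the pullback
of a nef and big divisor. Birkar and Chen \cite[Theorem 1.2]{BC} deduced that
$M_Y$ becomes semi-ample after an arbitrarily small perturbation by a part of a
section of an adjoint divisor. Bakker, Filipazzi, Mauri and Tsimerman
\cite[Theorem 1.5]{BFMT} have since proved the conjecture whenever $B_F\ge0$,
and Hu, Liu and Shen \cite{HLS} have given a second proof. All these results
require $B_F\ge0$.

\medskip
\textbf{Results of this paper.}
We allow $B_F$ to have negative coefficients. Our first result says that
Conjecture \ref{conj} remains true when the rank one condition holds with a
little room to spare.

\begin{thm}\label{t-main}
Let $f\colon X\to Z$ be a contraction of normal projective varieties with
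$K_X+B\sim_\Q f^*N$. Suppose that $B_F=\Delta_F-G_F$, where $(F,\Delta_F)$ is
an lc pair with a good minimal model, $G_F\ge0$, and
\begin{equation}\label{e-strict}
h^0\big(F,\rdup{(1+\epsilon)G_F}\big)=1\quad\text{for some }\epsilon>0 .
\end{equation}
Then $f$ is an lc-trivial fibration, and $M_Y$ is semi-ample on every Ambro
model $Y$.
\end{thm}

The case $G_F=0$ is the theorem of \cite{BFMT}, which we use in the proof. For
an example with $G_F$ ample, take a principally polarised abelian variety
$(F,\Theta)$, a rational number $0<c<1$, $G_F=c\Theta$, and any lc boundary
$\Delta_F\sim_\Q c\Theta$.

Since $K_F+\Delta_F\sim_\Q G_F\ge0$, the good minimal model exists if
$\dim F\le3$, if $G_F$ is semi-ample, or if $(F,\Delta_F)$ is klt and one of
$\Delta_F,G_F$ is big \cite{BCHM}. According to the recent preprints
\cite{OA1}, \cite{OA2} (see also \cite{LA}) it always exists. Granting them,
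this assumption can be deleted from Theorem \ref{t-main} and from the next
corollary. We keep it so that our proofs do not depend on those preprints.

If $(F,B_F)$ is log smooth and $G_F$ is the negative part of $B_F$, then for
small $\epsilon$ the divisors in \eqref{e-rank} and \eqref{e-strict} differ
only along the components of $G_F$ with integer coefficient. This gives the
following.

\begin{cor}\label{c-coeff}
Let $f\colon(X,B)\to Z$ be an lc-trivial fibration such that $(F,B_F)$ is log
smooth and $(F,B_F^{>0})$ has a good minimal model. If no coefficient of $B_F$
is a negative integer, then Conjecture \ref{conj} holds for $f$.
\end{cor}

We cannot take $\epsilon=0$ in the theorem, nor allow the coefficient $-1$ in
the corollary. Indeed, in Example \ref{exa} the moduli part is not even the
pullback of a nef and big divisor. The conclusion of the theorem of Birkar and
Chen, on the other hand, survives with no condition on the coefficients and no
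assumption about minimal models.

\begin{thm}\label{t-pert}
Let $Y$ be an Ambro model of an arbitrary lc-trivial fibration, and let
$(Y,\Delta_Y)$ be any klt pair. Suppose that
$$
K_Y+\Delta_Y+bM_Y\sim_\Q D_Y\ge0
$$
for a rational number $b\ge0$. Then there are a resolution $\phi\colon W\to Y$
and a $\Q$-divisor $G$ on $W$ such that
\begin{itemize}
\item $0\le G\le\phi^*D_Y$,
\item $\alpha\phi^*M_Y+G$ is semi-ample for all rational $\alpha\gg0$, and
\item the section rings $R(W,lG)$ and $R(Y,lD_Y)$ are isomorphic for some
integer $l>0$.
\end{itemize}
\end{thm}

The new ingredient here is a substitute for Ambro's theorem. We show that
$M_Y$ is always pulled back from a nef divisor $M_T$ on a smooth variety $T$
such that $K_T+\alpha M_T$ is big for $\alpha\gg0$ (Proposition \ref{p-big}).
As an application we obtain a klt structure on the base.

\begin{cor}\label{c-klt}
Let $f\colon (X,B)\to Z$ be an lc-trivial fibration with $(X,B)$ sub-klt,
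$B_Z\ge0$ and $\kappa(K_X+B)\ge0$. For every small rational $\delta>0$ there is
a klt pair $(Z,\Delta_Z)$ with
$$
(1+\delta)(K_X+B)\sim_\Q f^*(K_Z+\Delta_Z).
$$
In particular, the section ring of $K_X+B$ is finitely generated.
\end{cor}

\textbf{Relevant results.}
We deduce Theorem \ref{t-main} from the Hodge-theoretic criterion of
\cite{BFMT}. As in that paper, we check the criterion by means of Koll\'ar's
sources of lc centres \cite{Ko16}. The use of the minimal model program to
restrict the moduli part to lc centres goes back to Fujino--Gongyo \cite{FG}
and Floris--Lazi\'c \cite{FL}. Two inputs of this strategy need effectivity:
the uniqueness of the source, and Ambro's theorem. We recover what is needed of
both from \eqref{e-strict}. For the first we use the Ambro--Fujino vanishing
theorem, and for the second a perturbation argument modelled on Viehweg's
\cite{Vi}. Once Proposition \ref{p-big} is known, the proof of Theorem
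\ref{t-pert} follows \cite{BC}.

We do not prove the effective form of Conjecture \ref{conj} proposed in
\cite{PS}: our arguments give no uniform multiple of $M_Y$ that is free.

\section{Preliminaries}

\textbf{Pairs.}
We follow \cite{KM}. All divisors have rational coefficients. The prefix
``sub'' means that negative coefficients are allowed. We write $B^{<1}$,
$B^{=1}$, $B^{>0}$ for the parts of $B$ with the indicated coefficients, and
$R(X,D)=\bigoplus_{m\ge0}H^0(X,\lfloor mD\rfloor)$. We need two results on lc
centres.

\begin{thm}[Ambro, Fujino {\cite[Theorem 6.3]{Fu11}}]\label{t-van}
Let $(X,\Delta)$ be log smooth and lc, and let $h\colon X\to V$ be projective,
with $V$ projective over an affine variety. Let $D$ be a Cartier divisor such
that $D-(K_X+\Delta)\sim_\Q h^*A$ with $A$ ample. Then
$H^1(V,h_*\OO_X(D))=0$. Moreover, every associated point of $R^1h_*\OO_X(D)$ is
the generic point of the image of $X$ or of an lc centre of $(X,\Delta)$.
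\end{thm}

\begin{thm}[{\cite[Theorem 10, Proposition 14]{Ko16}}]\label{t-link}
Let $(X,\Delta)$ be dlt and $h\colon X\to V$ a contraction with
$\OO_X(r(K_X+\Delta))\simeq h^*\mathcal L$, where $r$ is even and $\mathcal L$
is a line bundle. Let $W_1,W_2$ be minimal among the lc centres whose image
contains a given point of $V$. Then there is a birational map
$W_1\dashrightarrow W_2$ over $V$ which matches the Poincar\'e residues of local
sections of $\mathcal L$.
\end{thm}

\textbf{Minimal models.}
Let $(F,\Delta_F)$ be lc, and let $(F',\Delta')$ be a crepant log resolution.
Then $(F,\Delta_F)$ has a good minimal model if and only if $(F',\Delta'^{>0})$
has one.

Let $(X,\Delta)$ be a log smooth lc pair with a contraction $X\to S$. Suppose
that all its lc centres dominate $S$ and that its geometric generic fibre has a
good minimal model. Then an MMP over $S$ with scaling of an ample divisor ends
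with a good minimal model over $S$, by \cite[Theorem 1.2]{HMX} and
\cite[Theorem 1.1 and \S2]{HX}.

\medskip
\textbf{Locally stable families.}
Let $S$ be smooth. A projective surjection $f\colon(X,\Delta)\to S$ is
\emph{locally stable} if $(X,\Delta+f^*\Sigma)$ is lc over $U$ for every
reduced snc divisor $\Sigma$ on an open set $U\subset S$. Such a morphism is
flat with slc fibres \cite[4.54, 4.55]{Ko23}. After base change to a smooth
variety, the normalisation of each component, with the conductor added to the
boundary, is again locally stable. The divisor $K_{X/S}+\Delta$ is compatible
with this operation.

The family is \emph{stable} if in addition $K_{X/S}+\Delta$ is ample over $S$.
For $S$ projective this divisor is then nef \cite{Fu18}, and it is big if the
family has maximal variation \cite{KP}, \cite[\S2.5]{PX}. A stable family over a
curve with isomorphic fibres becomes a product after a finite base change,
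because the Isom schemes are finite \cite{KP}.

\medskip
\textbf{Moduli parts.}
The following facts are standard \cite{Am04}, \cite{Am05}, \cite{FG}. Up to
$\sim_\Q$, the moduli part depends only on the crepant birational class of the
generic fibre, and it commutes with generically finite base change. Adding
$f^*D$ to $B$ adds the pullback of $D$ to each discriminant. If $Y$ is an Ambro
model and $U\subset Z$ is open, then $(X,B)$ is sub-lc over $U$ if and only if
$(Y,B_Y)$ is. If $(X,B)$ is sub-klt, then so is $(Y,B_Y)$.

\medskip
\textbf{Hodge lines.}
Suppose that the deepest non-zero piece of the Hodge filtration of a polarised
pure variation has rank one. We call this piece the \emph{Hodge line}. It
defines a multivalued map $\psi$ to a projective space. On an snc
compactification with unipotent local monodromies its canonical extension is
nef, and
\begin{equation}\label{e-nu}
\text{its numerical dimension equals the generic rank of }\psi .
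\end{equation}
This follows from Griffiths' curvature formula, because the Chern forms of the
Hodge metric compute intersection numbers \cite{CKS}, \cite[\S5]{Ko87}. The
restriction of the extension to a boundary stratum is the extended Hodge line
of a weight-graded piece of the limit variation (see \cite[\S2]{HLS}).

For any lc-trivial fibration there is a polarised integral pure variation $\V$
on a dense open set $Z^0\subset Z$, irreducible over $\Q$, with the following
property. On every smooth projective alteration of $Y$ with snc boundary and
unipotent local monodromies, the pullback of $M_Y$ is $\Q$-linearly equivalent
to the extended Hodge line of $\V$.

Indeed, by \cite[\S\S8.4--8.5]{Ko07} or \cite[\S3]{FG}, this holds for a
$\chi$-eigenspace in a weight-graded piece of the cohomology of a cyclic cover
of the fibres. Condition \eqref{e-rank} says that its deepest Hodge piece is a
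line. If $\chi$ is not real, take the rational summand containing the
eigenspace, and tensor it over $\Q(\chi)$ with the Hodge structure on
$\Q(\chi)$ of type $(1,-1)$ at $\chi$, $(-1,1)$ at $\bar\chi$ and $(0,0)$
elsewhere. Then pass to the irreducible summand containing the line.

\begin{thm}[{\cite[Theorem 1.6]{BFMT}}]\label{t-crit}
Let $Y$ be an Ambro model of an lc-trivial fibration. Then $M_Y$ is semi-ample
provided that:
\begin{enumerate}
\item every subvariety on which $M_Y$ is not big is covered by curves of
$M_Y$-degree zero;
\item for every morphism $C\to Y$ from a connected projective nodal curve on
which $M_Y$ is numerically trivial, the pullback of $M_Y$ is torsion.
\end{enumerate}
\end{thm}

\begin{proof}
Both conditions pass to an alteration as above. The cited theorem says that the
extended Hodge line of $\V$ is semi-ample if it has torsion combinatorial
monodromy, which is (2), and is integrable. To explain the latter, let $T$ be a
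subvariety. Over an open subset of $T$, let $\V_T$ be the smallest rational
subvariation of the graded limit variation that contains the Hodge line.
Integrability asks that the line be big on $T$ whenever $\V_T$ has generically
immersive period map.

Suppose that the line is not big on $T$. By (1) there is a curve of degree zero
through a very general point $t\in T$. The line is flat along this curve, so it
has finite monodromy there \cite[4.2.8]{De}. On a finite cover of the curve it
lies in the fixed part of $\V_T$, which is a constant Hodge substructure. As
$t$ is very general, no proper Hodge substructure of $\V_{T,t}$ contains the
line. Hence the period map of $\V_T$ is constant along the curve.
\end{proof}

\textbf{Pluricanonical forms.}
We call a non-zero rational $r$-canonical form $\omega$ \emph{klt} if
$(W,-\frac1r\Div\omega)$ is sub-klt on one, hence every, smooth projective
model $W$. The next lemma is classical (cf. \cite[\S14]{Ue}).

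\begin{lem}\label{l-root}
If $\omega$ is klt and $\varphi^*\omega=a\omega$ for a birational self-map
$\varphi$ and $a\in\C^*$, then $a$ is a root of unity.
\end{lem}

\begin{proof}
The integral of $|\omega|^{2/r}$ is finite and invariant, so $|a|=1$. Applying
automorphisms of $\C$ gives the same for all conjugates of $a$. The form
$\omega^{1/r}$ is holomorphic on a smooth projective model of a component of
the root cover. A lift of $\varphi$ multiplies it by an $r$-th root of $a$ and
acts on integral cohomology. So $a$ is an algebraic integer, and Kronecker's
theorem applies.
\end{proof}

\section{Proof of Theorem \ref{t-main}}

We begin with two propositions about families with effective boundary.

\begin{prop}\label{p-prod}
Let $(W,\Delta)\to T$ be a locally stable contraction onto a smooth projective
variety of positive dimension. Suppose that $K_{W/T}+\Delta\sim_\Q h^*L$, where
$h\colon W\to V$ is a contraction over $T$ and $L$ is ample over $T$. Then $L$
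is nef. If $L$ is not big, then a general point of $T$ lies in the image of a
non-constant map $C\to T$ from a smooth projective curve such that
$V\times_TC\simeq V_0\times C$ over $C$, and the pullback of $L$ comes from
$V_0$ up to $\sim_\Q$.
\end{prop}

\begin{proof}
Let $V'\to V$ be an Ambro model for $h$. By \cite[Theorem 1.5]{BFMT}, there is
$l\ge2$ such that $lM_{V'}$ is Cartier and generated by sections
$u_0,\dots,u_a$, where we may take $a\ge1$. Put $\PP=\PP^a$ and
$$
\mathcal H=\Big\{\sum y_iu_i=0\Big\}\subset V'\times\PP .
$$
Fix a smooth hypersurface $D\subset\PP$ of degree $2a+2$, and set
$$
\Gamma'=B_{V'}\times\PP+\tfrac1l\mathcal H+\tfrac12V'\times D .
$$
The pushforward $\Gamma$ of $\Gamma'$ to $V\times\PP$ is effective. The pairs
$(V'\times\PP,\Gamma')$ and $(V\times\PP,\Gamma)$ are crepant, and
\begin{equation}\label{e-stable}
K_{V\times\PP/T}+\Gamma\sim_\Q \mathrm{pr}_1^*L+\tfrac1l\,\mathrm{pr}_2^*\OO(1).
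\end{equation}

Let $\Sigma$ be a reduced snc divisor on an open subset of $T$. We work over
that subset and write $\Sigma$ also for its pullbacks. As $(W,\Delta+\Sigma)$
is lc, $(V',B_{V'}+\Sigma)$ is sub-lc. Its product with $\PP$ stays sub-lc after
adding either $\mathcal H$ or $V'\times D$, since both are smooth over $V'$. By
convexity $(V'\times\PP,\Gamma'+\Sigma)$ is sub-lc. Thus
$(V\times\PP,\Gamma)\to T$ is a stable family. So \eqref{e-stable} is nef, and
therefore $L$ is nef.

If $L$ is not big, this family does not have maximal variation. It is then a
product over some curve $C\to T$ through a general point. The horizontal curves
of the product have degree zero against \eqref{e-stable}. Both summands are nef,
so $\mathrm{pr}_2$ contracts these curves. Hence the product structure
restricts to $(V\times_TC)\times\{y\}$ for any $y\in\PP$, which gives the claim.
\end{proof}

\begin{prop}\label{p-triv}
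Let $C$ be a smooth projective curve, $(W,\Delta)$ a projective pair, and
$W\to V_0\times C$ a contraction with klt generic fibre. Suppose that
$K_{W/C}+\Delta$ comes from $V_0$ up to $\sim_\Q$. Put $K=\C(V_0)$, and let
$W_K$ be the generic fibre of $W\to V_0$. After replacing $C$ by a finite
\'etale cover, there are a pair $(F_0,\Delta_0)$ over $K$ and an isomorphism
$(W_K,\Delta_K)\simeq(F_0,\Delta_0)\times_K C_K$ over $C_K$.
\end{prop}

\begin{proof}
We first work over the algebraic closure $\bar K$. The discriminant of
$W_{\bar K}\to C_{\bar K}$ is effective, the moduli part is nef, and their sum
has degree zero. So the discriminant vanishes, which means that the family is
locally stable, and the moduli part has degree zero. By
\cite[Theorem 3.3]{Am05}, its pullback $W_1$ to some finite cover
$C_1\to C_{\bar K}$ is isomorphic to $(F_1,\Delta_1)\times C_1$ over a dense
open set, with $(F_1,\Delta_1)$ klt.

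Fix an ample line bundle $A$ on $W$. The group $\Aut^0(F_1,\Delta_1)$ is an
abelian variety of dimension $\dim\Pic^0(F_1)$ \cite[\S4]{Am05}, \cite{Xu}.
Hence the stabiliser in $\Aut(F_1,\Delta_1)$ of an ample line bundle, being
linear, is finite. It follows that $\Aut^0(F_1,\Delta_1)$ acts transitively on
each ample component of $\Pic(F_1)$. After enlarging $C_1$ and changing the
trivialisation, we may assume that $A$ restricts to one line bundle $A_1$ on
the general fibres. We may also assume that $C_1\to C_{\bar K}$ is Galois, with
group $\Pi$.

The log canonical divisors of $W_1$ and $F_1\times C_1$ differ on a common
resolution by a combination of fibres. Every fibre has lc threshold one on both
sides, so the two pairs are crepant. For $c\in C_1$, each component of
$(W_1)_c$ is therefore an lc place of the plt pair
$(F_1\times C_1,\Delta_1\times C_1+F_1\times\{c\})$. So
$W_1\dashrightarrow F_1\times C_1$ is an isomorphism in codimension one. It
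matches relatively ample divisors, so it is an isomorphism.

Now $\Pi$ acts diagonally on $F_1\times C_1$, through a homomorphism $\rho$ to
the finite group $\Aut(F_1,\Delta_1,A_1)$. An element fixing $c\in C_1$ acts
trivially on $(W_1)_c$, so it lies in $\ker\rho$. The polarised family is thus
already trivial over $C_1/\ker\rho$, which is \'etale over $C_{\bar K}$. Such a
cover comes from a cover of $C$, and we replace $C$ by it. Fix $c_0\in C(\C)$.
There is a unique trivialisation of the polarised family that is the identity
on the fibre over $c_0$. By uniqueness it descends to $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
We may assume that $\dim Z>0$.

\medskip
\emph{Step 1.} We put \eqref{e-strict} in a birational form:
\begin{itemize}
\item[(R)] if $u\ne0$ is a rational function on $F$, regular outside
$\Supp G_F$, and $(F,B_F-\Div u)$ is sub-lc, then $u$ is constant.
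\end{itemize}
This holds because, along a component of $G_F$ with coefficient $g$, such a
function has a pole of order at most
$\lfloor g\rfloor+1\le\rdup{(1+\epsilon)g}$.

On a log resolution $F'$ of $(F,\Delta_F+G_F)$, let $B'$ be the crepant pullback
of $B_F$ and $G'$ the pullback of $G_F$. The coefficients of $B'+G'$ are at most
one, so $B'^{=1}$ and $G'$ have no common component. For $0<\delta\ll1$, the
divisor $J=\rdup{-B'^{<1}+\delta G'}$ is effective, it is exceptional away from
$\Supp G'$, and the coefficients of $B'+J$ are at most one. So (R) gives
\begin{equation}\label{e-J}
h^0\big(F',\rdup{-B'^{<1}+\delta G'}\big)=1\qquad(0<\delta\ll1).
\end{equation}
In particular $f$ is lc-trivial.

\medskip
\emph{Step 2.} We construct a convenient model. By \cite[Theorem 4.7]{ALT},
after an alteration $S\to Y$ the fibration has a semistable model
$\hat f\colon\hat X\to S$. Thus $\hat X$ and $S$ are smooth and projective, they
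carry reduced snc divisors $\partial$ and $\Sigma$ with
$\hat f^*\Sigma\le\partial$, and in local analytic coordinates adapted to these
divisors $\hat f$ has the form
\begin{equation}\label{e-ss}
t_j=\prod_{i\in I_j}x_i ,\qquad\text{with the sets $I_j$ disjoint.}
\end{equation}
We arrange that the geometric generic fibre $\hat F$ is a log resolution of
$(F,\Delta_F+G_F)$, with the exceptional divisors and strict transforms
contained in $\partial$.

Let $\hat\Delta$ be the closure of the positive part of the crepant pullback of
$\Delta_F$. On $\hat F$, let $\hat G$ be $\hat\Delta$ minus the crepant pullback
of $B_F$. This is the pullback of $G_F$ plus an effective exceptional divisor,
so (R) holds on $\hat F$. Extend $\hat G$ to $\hat X$ so that
$$
K_{\hat X/S}+\hat\Delta\sim_\Q\hat G+\hat f^*M
$$
for some divisor $M$ on $S$. As $\hat f$ is equidimensional, we can adjust $M$
so that $\hat G\ge0$ and $\Supp\hat G$ does not contain the preimage of any
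prime divisor of $S$.

Run an MMP over $S$ to get a good minimal model $f\colon(X,\Delta)\to S$ of
$(\hat X,\hat\Delta)$. From now on $X$ and $f$ denote this model, $G$ is the
pushforward of $\hat G$, and $B=\Delta-G$. The MMP is crepant for
$\hat\Delta-\hat G$ and is an isomorphism outside $\Supp\hat G$. So (R), and
hence \eqref{e-J}, hold for the new generic fibre. The MMP is unaffected by
adding pullbacks from $S$ to the boundary, so $(X,\Delta)\to S$ is locally
stable.

Let $h\colon X\to\bar X$ be the contraction over $S$ defined by $G$, and let
$p\colon\bar X\to S$ be the induced map. Then $G=h^*\bar G$ with $\bar G\ge0$
ample over $S$, and
$$
K_{X/S}+\Delta\sim_\Q h^*L,\qquad L:=\bar G+p^*M .
$$
By Proposition \ref{p-prod}, $L$ is nef.

\medskip
\emph{Step 3.} We identify the moduli part. Let $R$ be a $\Q$-Cartier divisor
such that $(X,\Delta+R)\to S$ is lc-trivial, say
$K_{X/S}+\Delta+R\sim_\Q f^*N'$. For a resolution $\mu\colon S_1\to S$, let
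$f_1\colon(X_1,\Delta_1)\to S_1$ be the base change and $R_1$ the pullback of
$R$. Let $\Theta$ be the discriminant of $(X_1,\Delta_1+R_1)$ on $S_1$. Then the
discriminant and moduli parts of $(X,\Delta+R)$ on $S_1$ are
\begin{equation}\label{e-theta}
\Theta-K_{S_1/S}\qquad\text{and}\qquad\mu^*N'-\Theta .
\end{equation}

Take $R=-G$ and $N'=M$, with $S_1$ an Ambro model. Local stability gives
$\Theta\le0$. The coefficient of a prime divisor $P$ in $\Theta$ is negative
exactly when $f_1^{-1}(P)$ maps into $\Supp G$. Hence $\Theta$ is exceptional
over $S$. Since $-\Theta$ is nef over $S$, the negativity lemma gives
$\Theta=0$. So $S$ is an Ambro model with moduli part $M$. Taking $P$ over a
given closed point also shows that
\begin{equation}\label{e-nofibre}
\Supp G\text{ contains no fibre of }f .
\end{equation}
The divisor $M$ is the pullback of $M_Y$, so it suffices to check the two
conditions of Theorem \ref{t-crit} for $M$.

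\medskip
\emph{Step 4.} We define strata and their residues. Let $s\in S$ be a point,
not necessarily closed. On an affine neighbourhood $U$ of $s$, choose a reduced
snc divisor $\Sigma'\ge\Sigma|_U$ such that $s$ is the generic point of the
intersection of its components. By \eqref{e-ss}, the pair
$(\hat X,\hat\Delta+\hat f^*\Sigma')$ is log smooth over $U$. So
$(X,\Delta+f^*\Sigma')$ is dlt over $U$, and $X\dashrightarrow\hat X$ is an
isomorphism at the generic point of each of its lc centres.

A \emph{stratum over $s$} is the closure of such an lc centre whose generic
point lies over $s$. If $s$ is the generic point of $S$, we count $X$ as well.
By \eqref{e-ss}, the strata over $s$ are the closures of the irreducible
components of $W^\sharp\cap f^{-1}(s)$, where $W^\sharp$ is $X$ or an lc centre
of $(X,\Delta+f^*\Sigma)$. So they do not depend on $\Sigma'$. We call a stratum
\emph{visible} if it is not contained in $\Supp G$. By \eqref{e-nofibre} there
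is a visible stratum over every point.

Each $S^\sharp=f(W^\sharp)$ is $S$ or a stratum of $\Sigma$, so it is smooth.
Adjunction gives a locally stable family
$(W^\sharp,\Delta^\sharp)\to S^\sharp$ with
$K_{W^\sharp/S^\sharp}+\Delta^\sharp=(K_{X/S}+\Delta)|_{W^\sharp}$.

Fix a sufficiently divisible even integer $r$, put $\mathcal M=\OO_S(rM)$, and
fix an isomorphism $f^*\mathcal M\simeq\OO_X(r(K_{X/S}+B))$. Let $s$ be closed
and $0\neq e\in\mathcal M|_s$. Extend $e$ to a local section, and view it as a
relative $r$-canonical form $\omega_e$. If $t_1,\dots,t_n$ are local equations
of the components of $\Sigma'$, then
$$
\omega_e\otimes\Big(\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_n}{t_n}\Big)^{\otimes r}
$$
is a section of $r(K_X+\Delta+f^*\Sigma')$ near $f^{-1}(s)$, with divisor $rG$.
Let $\Res_We$ be its residue along a visible stratum $W$ over $s$.

If $W$ is a component of $W^\sharp\cap f^{-1}(s)$, then \eqref{e-ss} shows that
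$\Res_We$ is the restriction to $W$ of the relative residue of $\omega_e$ along
$W^\sharp$. In particular it depends only on $e$ and $W$. By adjunction,
$\Res_We$ is klt if and only if $W$ is minimal among the visible strata over
$s$.

\medskip
\emph{Step 5.} We show that, for $s$ closed, the birational class of
$(W,\Res_We)$ is the same for all minimal visible strata $W$ over $s$. We will
denote this class by $[e]$.

Let $W_1,W_2$ be two such strata, and put $V_i=h(W_i)$. Suppose that
$V_1\cap V_2$ contains a point outside $\Supp\bar G$. Then $W_1$ and $W_2$ are
minimal among the lc centres whose image contains that point, and Theorem
\ref{t-link} applies. So it remains to rule out the case
$V_1\cap V_2\subset\Supp\bar G$.

Work over $U$. Take a log resolution $\tilde X\to X$ on which the preimages of
$V_1$ and $V_2$ are divisors, having snc support together with the exceptional
divisors and the preimage of $\Delta+G+f^*\Sigma'$. Let $\tilde B$ be the
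crepant pullback of $B+f^*\Sigma'$, let $\tilde G$ be the pullback of $G$, and
let $\tilde h\colon\tilde X\to\bar X$ be the induced map. The coefficients of
$\tilde B+\tilde G$ are at most one. So no stratum of the snc divisor
$\tilde B^{=1}$ lies in $\Supp\tilde G$.

Let $E_i$ be the sum of the components of $\tilde B^{=1}$ mapping into $V_i$.
By the snc condition, every stratum of $\tilde B^{=1}$ mapping into $V_i$ lies
in $E_i$. In particular $E_i\ne0$. The intersection $E_1\cap E_2$ is a union of
strata contained in $\Supp\tilde G$, so it is empty. Put $E=E_1+E_2$ and
$J=\lceil-\tilde B^{<1}+\delta\tilde G\rceil\ge0$, with $0<\delta\ll1$. Up to a
pullback from $U$,
$$
J-E\sim_\Q K_{\tilde X}+(\tilde B^{=1}-E)+\{\tilde B^{<1}-\delta\tilde G\}
+\delta\tilde h^*\bar G .
$$
No stratum of $\tilde B^{=1}-E$ maps into $V_1\cup V_2$. By Theorem
\ref{t-van}, the connecting map
$\tilde h_*\OO_E(J)\to R^1\tilde h_*\OO_{\tilde X}(J-E)$ vanishes, and so does
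$H^1(\tilde h_*\OO_{\tilde X}(J-E))$. Thus
$H^0(\tilde X,J)\to H^0(E,J|_E)$ is surjective.

We get $u\in H^0(\tilde X,J)$ with $u|_{E_1}=0$ and $u|_{E_2}=1$. By
\eqref{e-J}, $u$ is a rational function on $S$. It is regular on
$f^{-1}(U)\setminus\Supp G$, hence on $U$ by \eqref{e-nofibre}. This is a
contradiction, since $E_1$ and $E_2$ both map to $s$.

\medskip
\emph{Step 6.} Let $T_0\subset S$ be a subvariety of positive dimension, with
generic point $\eta$. Choose a visible stratum $W_0$ over $\eta$ such that
$\bar W=h(W_0)$ is minimal and, subject to this, $W_0$ is minimal. Then $W_0$
is minimal among all visible strata over $\eta$. We prove:
\begin{equation}\label{e-bigbig}
\text{if $L|_{\bar W}$ is big, then $M|_{T_0}$ is big.}
\end{equation}

Take $U$ and $\Sigma'$ as in Step 4 for $\eta$. Shrink $U$ so that the image of
every lc centre of $(X,\Delta+f^*\Sigma')$ contains $\eta$. Let $H$ be a general
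very ample divisor on $S$. Choose a rational $\delta>0$ such that
$(L-3\delta p^*H)|_{\bar W}$ is big. The divisor $L+\delta p^*H$ is ample. So by
Serre vanishing there is $0\le\Gamma\sim_\Q L+\delta p^*H$ with
$$
\bar W\not\subset\Supp\Gamma,\qquad
\Gamma|_{\bar W}\ge4\delta\,p^*H|_{\bar W}.
$$
We take $\Gamma$ general among the extensions of $\Gamma|_{\bar W}$. Then
$\Supp h^*\Gamma$ contains no lc centre of $(X,B+f^*\Sigma')$ over $U$. Indeed,
if the image of such a centre lies in $\bar W$, then the centre is a visible
stratum over $\eta$, and its image equals $\bar W$ by minimality.

For a small rational $\lambda>0$, put
$$
R=\lambda h^*\Gamma-(1+\lambda)G,\qquad N'=(1+\lambda)M+\lambda\delta H .
$$
Then $K_{X/S}+\Delta+R\sim_\Q f^*N'$, and $(X,\Delta+R+f^*\Sigma')$ is sub-lc
over $U$. On a log resolution of the generic fibre, passing from $B$ to
$\Delta+R$ does not change the part with coefficient one, and it lowers the rest
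by at most $\lambda G'$. So \emph{$(X,\Delta+R)\to S$ is again lc-trivial}, by
\eqref{e-J}.

Let $\mu\colon S_1\to S$ be an Ambro model for this new fibration. By
\eqref{e-theta}, $\mu^*N'-\Theta$ is nef. By \eqref{e-nofibre}, $\Theta\ge0$.
We claim that $\eta\notin\mu(\Supp\Theta)$. This is clear if $T_0=S$. Otherwise
we may assume that $S_1$ contains an lc place of $(U,\Sigma')$ with centre
$\eta$. Its coefficient in $\Theta$ is zero, because
$(X,\Delta+R+f^*\Sigma')$ is sub-lc. As $-\Theta$ is nef over $S$, each fibre of
$\mu$ is contained in $\Supp\Theta$ or disjoint from it \cite[Lemma 3.39]{KM}.
The claim follows.

Let $n=\dim S$, and let $k$ be large and divisible. By Kawamata--Viehweg
vanishing and Castelnuovo--Mumford regularity, the sheaf
$$
\mu_*\OO_{S_1}\big(K_{S_1}+k(\mu^*N'-\Theta)+(n+1)\mu^*H\big)
$$
is globally generated. Hence there is $0\le D_k\sim K_S+kN'+(n+1)H$, not
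containing $T_0$, with $\mu^*D_k\ge k\Theta-K_{S_1/S}$. Put $D=\frac2kD_k$.
Since $k$ is large and $\mu^*D\ge 0$, we have $\mu^*D\ge\Theta$.

By \eqref{e-theta}, the discriminant of $(X,\Delta+R+f^*(\Sigma'+H-D))$ on
$S_1$ is at most the crepant pullback of the snc divisor $\Sigma'+H$. So this
pair is sub-lc over $U$. By adjunction,
$$
\big(W_0,\ \Delta_{W_0}+(R+f^*H-f^*D)|_{W_0}\big)
$$
is sub-lc over $U$, where $\Delta_{W_0}\ge0$ is the different.

Let $P$ be a component of $H\cap T_0$. As $H$ is general, $P$ meets $U$, and
$f^*H|_{W_0}$ is reduced and has no component in $\Supp G$. Looking at the
coefficient of a component over $P$, we get
$$
4\lambda\delta+1-\mult_P(D|_{T_0})\le1 .
$$
Thus $D-4\lambda\delta H$ is effective on the normalisation of $T_0$. Letting
$k\to\infty$, we see that
$$
2N'-4\lambda\delta H=2(1+\lambda)M-2\lambda\delta H
$$
is pseudo-effective there. This proves \eqref{e-bigbig}.

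\medskip
\emph{Step 7.} We check condition (1) of Theorem \ref{t-crit}. Keep the
notation of Step 6, and let $W_0$ come from $W^\sharp$ as in Step 4. Choose a
smooth projective alteration $T\to T_0$ such that the components of the generic
fibre of $W^\sharp\times_{S^\sharp}T\to T$ are geometrically irreducible. Let
$W$ be the normalisation of a component mapping onto $W_0$. This gives a
locally stable contraction $(W,\Delta_W)\to T$.

Let $W\to V$ be the contraction in the Stein factorisation of
$W\to\bar X\times_ST$. Let $L_V$ and $G_V$ be the pullbacks of $L$ and $\bar G$.
Then $L_V$ is ample over $T$ and pulls back to $K_{W/T}+\Delta_W$, and
$V\to\bar W$ is generically finite.

Suppose that $M|_{T_0}$ is not big. By \eqref{e-bigbig}, $L_V$ is not big.
Proposition \ref{p-prod} gives a curve $C\to T$ through a general point with
$V\times_TC\simeq V_0\times C$. For general $v\in V_0$ the curve
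$C_v=\{v\}\times C$ does not map into $\Supp G_V$, and
$$
0=L_V\cdot C_v=G_V\cdot C_v+M\cdot C .
$$
Both terms on the right are non-negative, so both vanish. This proves (1).

\medskip
\emph{Step 8.} We check condition (2). First let $T_0$ be a curve with
$M\cdot T_0=0$. By Step 7 we may assume that $T=C$ and $V=V_0\times C$, and that
$G_V$ does not meet the general $C_v$. Since $W_0$ is a minimal visible
stratum, every lc centre of $(W,\Delta_W)$ dominating $C$ maps into $\Supp G_V$.
So $W\to V$ has klt generic fibre. By Proposition \ref{p-triv} we may assume
that $(W_K,\Delta_K)\simeq(F_0,\Delta_0)\times_KC_K$, where $K=\C(V_0)$.

The pullback of $G$ to $W_K$ is zero. The relative residue therefore identifies
the pullback of $\mathcal M$ to $W_K$ with the pullback of
$\OO_{F_0}(r(K_{F_0}+\Delta_0))$. Hence both are trivial, and the pullback of
$\mathcal M$ to $C$ has a nowhere vanishing section $e$. As $C$ is complete, the
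corresponding relative form is the pullback of a form $\omega_0$ on $F_0$.

For every closed point $c\in C$, exactly one component of $W_c$ dominates $V_0$,
and its function field is $K(F_0)$. It maps birationally onto a visible stratum
over the image of $c$, and the residue of $e(c)$ there is $\omega_0$, viewed as
a form on this function field over $\C$. For general $c$ this form is klt, since
the lc centres of $(W_c,\Delta_W|_{W_c})$ map into $\Supp G$. So it is klt for
every $c$, and the stratum is minimal visible by Step 4. We conclude that
\emph{the class $[e(c)]$ does not depend on $c$}.

Now take a morphism to $S$ from a connected projective nodal curve on which $M$
is numerically trivial. Each normalised component has a finite Galois cover
$C_i$ carrying a nowhere vanishing section $e_i$ of $\mathcal M$ whose class is
constant. For a contracted component this is clear, and for the others we have
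just proved it. Multiplying $e_i$ by a scalar keeps its class constant. So, by
connectedness, we can rescale the $e_i$ one at a time until all the classes
agree.

By Lemma \ref{l-root}, two vectors in one fibre of $\mathcal M$ with the same
class differ by a root of unity. Thus deck transformations multiply the $e_i$ by
roots of unity, and the values at points lying over one node differ by roots of
unity. A common power of the $e_i$ therefore descends to a trivialisation on
the nodal curve. This proves (2), and the theorem follows from Theorem
\ref{t-crit}.
\end{proof}

\section{Proof of Theorem \ref{t-pert}}

The main point is the following statement.

\begin{prop}\label{p-big}
Every lc-trivial fibration has an Ambro model $Y$ with a contraction
$g\colon Y\to T$ onto a smooth projective variety such that
$M_Y\sim_\Q g^*M_T$, where $M_T$ is nef and $K_T+\alpha M_T$ is big for all
$\alpha\gg0$.
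\end{prop}

\begin{proof}
\emph{Step 1.} We pass to the period image. Let $\V$ be the variation on $Z^0$
from Section 2, with lattice $\Lambda$ and period domain $\mathcal D$. Let
$\Gamma$ be a neat normal subgroup of finite index in the isometry group of
$\Lambda$. Let $Z'\to Z^0$ be the associated connected \'etale Galois cover,
with group $\Pi$. The closure of the image of
$Z'\to\Gamma\backslash\mathcal D$ is an algebraic variety \cite{BBT}, and $\Pi$
acts on it. If it is a point, then $M_Y\sim_\Q0$ and we take $T$ to be a point.

Otherwise choose a smooth $\Pi$-invariant dense open subset $T^0$ of this
variety, and an equivariant projective snc compactification $T'$ of $T^0$. The
variation $\V$ descends to $T^0$, where it is $\Pi$-equivariant and has
unipotent local monodromies. Its extended Hodge line $M'$ is, up to $\sim_\Q$, a
pullback from $T'/\Pi$. Let $T_1$ be a resolution of $T'/\Pi$. After replacing
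$T'$ by a higher equivariant model, we have a morphism $q\colon T'\to T_1$ and
$M'\sim_\Q q^*M_1$ with $M_1$ nef.

Let $D$ be the sum of the boundary components with non-trivial monodromy. The
variation extends to $T'\setminus D$ and has generically immersive period map.
So $K_{T'}+D$ is big \cite{Zuo}, \cite{BrC}. Write
$$
K_{T'}=q^*K_{T_1}+R+R',
$$
where $R'$ collects the components of the ramification divisor contracted by
$q$. Each component of $R$ is fixed pointwise by an element of $\Pi$ acting
non-trivially on $T'$.

\medskip
\emph{Step 2.} Let $\mathcal A\subset\operatorname{End}(\Lambda_\Q)$ be the
$\Q$-algebra generated by the monodromy of the orbifold $[T^0/\Pi]$. It contains
the monodromy of $Z^0$. It is semisimple, and its commutant is a constant Hodge
substructure by the theorem of the fixed part \cite{De}, \cite{Sch}. The two
algebras have the same centre. This centre is a product of fields, so the
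connected Deligne torus acts trivially on it. Hence \emph{the centre of
$\mathcal A$ consists of Hodge endomorphisms}. Since $\V$ is irreducible, the
centre is a field and $\mathcal A$ is simple.

Let $\psi$ be the multivalued map to $\PP(\Lambda_\C)$ given by the Hodge line.
Let $\Lambda_1\subset\Lambda_\C$ be the span of its values. By analytic
continuation, $\Lambda_1$ is spanned by the values of any local branch. It is
stable under $\mathcal A$, so its annihilator is a proper two-sided ideal. Hence
\emph{$\mathcal A$ acts faithfully on $\Lambda_1$}.

\medskip
\emph{Step 3.} Let $\nu$ be the numerical dimension of $M'$. By \eqref{e-nu} it
is the generic rank of $\psi$. We show that $M'|_P$ has numerical dimension less
than $\nu$ for every component $P$ of $D+R$. Suppose not, and work near a
general point of $P$, with coordinates $(t,y)$ such that $P=\{t=0\}$.

First assume that $P\subset D$. Let $\mathcal N\in\mathcal A$ be the logarithm
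of the local monodromy, and $W_\bullet$ its weight filtration. In a flat frame
the Hodge line is spanned by
$$
\exp\Big(\frac{\log t}{2\pi i}\mathcal N\Big)\Omega(t,y),
$$
with $\Omega$ holomorphic and nowhere zero \cite{Sch}. Let $k$ be the least
integer with $\Omega(0,y)\in W_k$ for all $y$. Apply \eqref{e-nu} to $\Gr^W_k$
on $P$. After reordering the coordinates, the vectors
$\Omega,\partial_{y_1}\Omega,\dots,\partial_{y_\nu}\Omega$ have independent
images in $\Gr_k^W$ along $t=0$. Since $\psi$ has rank at most $\nu$ everywhere,
$$
t\partial_t\Omega+\frac1{2\pi i}\mathcal N\Omega
=a_0\Omega+\sum_{j=1}^\nu a_j\partial_{y_j}\Omega
$$
with all $a_j$ holomorphic. On $t=0$ the left side lies in $W_{k-2}$, so every
$a_j$ is divisible by $t$.

The vector field $\partial_t-\sum_{j\ge1}(a_j/t)\partial_{y_j}$ is thus
holomorphic and transverse to $P$, and the Hodge line is flat along its integral
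curves. These curves are discs meeting $P$, and they fill a neighbourhood. On
each punctured disc the line is invariant under the local monodromy, so
$\mathcal N$ kills it. Hence $\mathcal N$ kills $\Lambda_1$. By Step 2,
$\mathcal N=0$, a contradiction.

Now assume that $P\not\subset D$. Choose $\pi\in\Pi$ fixing $P$ pointwise and
acting non-trivially on $T'$. On a small invariant neighbourhood the period map
lifts to a map $\Phi$ to $\mathcal D$, and $\Phi\circ\pi=\tau\circ\Phi$ for an
element $\tau$ of the orbifold monodromy group. By \eqref{e-nu}, both $\psi$ and
$\psi|_P$ have rank $\nu$ at our point. By the constant rank theorem they have
the same image germ. As $\tau$ fixes $\psi(P)$ pointwise, it acts on
$\Lambda_1$ as a scalar. By Step 2, $\tau$ is central in $\mathcal A$, so it is a
Hodge endomorphism. Hence $\Phi\circ\pi=\Phi$. This is impossible, because $T^0$
is embedded in $\Gamma\backslash\mathcal D$.

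\medskip
\emph{Step 4.} Let $n=\dim T'$, and choose an ample $\Q$-divisor $A$ such that
$K_{T'}+D-A$ is effective. Write $D+R=\sum e_PP$ and $c=\sum e_P$. Choose $H$
very ample such that every $H+P$ is very ample. Subtracting the components of
$k(D+R)$ one at a time gives, for divisible $k$,
$$
h^0\big(k(A+\alpha M'-D-R)\big)\ge h^0\big(k(A+\alpha M')\big)
-k\sum e_P\,h^0\big(P,k(A+cH+\alpha M')\big).
$$
Therefore
$$
\vol(A+\alpha M'-D-R)\ge(A+\alpha M')^n-n\,(D+R)\cdot(A+cH+\alpha M')^{n-1}.
$$
The first term on the right is a polynomial in $\alpha$ of degree $\nu$ with
positive leading coefficient. By Step 3 the second has smaller degree. So
$K_{T'}-R+\alpha M'$ is big for $\alpha\gg0$. Pushing forward by $q$ shows that
$K_{T_1}+\alpha M_1$ is big.

A sufficiently high Ambro model $Y$ maps onto $T_1$. The divisor $M_Y$ is
$\Q$-linearly equivalent to the pullback of $M_1$, since this holds on a
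compactification of $Z'$. Let $T$ be a resolution of the Stein factorisation of
$Y\to T_1$, and raise $Y$ so that it maps to $T$. Let $M_T$ be the pullback of
$M_1$. As $K_{T/T_1}\ge0$, the divisor $K_T+\alpha M_T$ is big.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-pert}]
\emph{Step 1.} Take $T$ as in Proposition \ref{p-big}. On a log resolution of
$(Y,\Delta_Y)$ mapping to $T$, take as boundary the positive part of the crepant
pullback of $\Delta_Y$. This klt pair has non-negative Kodaira dimension over
$T$. Apply the Fujino--Mori formula \cite{FM} to its relative Iitaka fibration,
as in \cite[\S3]{BC}. We get a resolution $\tau\colon V\to Y$ and contractions
$h\colon V\to S$ and $\theta\colon S\to T$, with $S$ smooth, such that
$$
\tau^*(K_Y+\Delta_Y)+R^-\sim_\Q h^*(K_S+\Delta_S+L_S)+R^+ .
$$
Here $(S,\Delta_S)$ is klt, $L_S$ is nef, and $K_S+\Delta_S+L_S$ is big over
$T$. The divisors $R^\pm$ are effective, $R^-$ is exceptional over $Y$, and
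$h_*\OO_V(\lfloor iR^+\rfloor)=\OO_S$ for all $i>0$.

Put $M_S=\theta^*M_T$. By these properties there is an effective divisor
$D_S\sim_\Q K_S+\Delta_S+L_S+bM_S$ with
\begin{equation}\label{e-DS}
\tau^*D_Y+R^-=h^*D_S+R^+ ,
\end{equation}
and $R(Y,lD_Y)\simeq R(S,lD_S)$ for divisible $l$.

The divisor $K_{S/T}+\Delta_S+L_S$ is pseudo-effective. To see this, add a small
ample divisor to $L_S$, absorb the sum into a klt boundary, apply the
pseudo-effectivity of relative log canonical divisors \cite{BP}, and pass to the
limit. This divisor is also big over $T$, so its sum with the pullback of any
big divisor on $T$ is big. Adding $\theta^*(K_T+\alpha M_T)$, we find that
$D_S+aM_S$ is big for some rational $a>0$.

\medskip
\emph{Step 2.} The rest is the argument of \cite{BC}. Write
$D_S+aM_S\sim_\Q A+E$ with $A$ ample and $E\ge0$. Choose a rational
$0<\epsilon<1/a$ such that $(S,\Delta_S+\epsilon E)$ is klt. For rational
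$\alpha\ge1$, the divisor
$$
L_S+\epsilon A+\big(b+(1+\epsilon)\alpha-\epsilon a\big)M_S
$$
is ample. Adding a general effective representative of it to
$\Delta_S+\epsilon E$ gives a big klt boundary $\Gamma_\alpha$ with
$$
K_S+\Gamma_\alpha\sim_\Q(1+\epsilon)(D_S+\alpha M_S).
$$

Let $mM_S$ be Cartier, and fix $\alpha_0>1+2m\dim S$. By \cite{BCHM}, a
$(K_S+\Gamma_{\alpha_0})$-MMP with scaling ends with a minimal model $\bar S$.
The first contracted ray is negative for $K_S+\Gamma_1$. It is therefore
spanned by a curve $C$ with $(K_S+\Gamma_1)\cdot C\ge-2\dim S$ \cite{Ka91}, and
the choice of $\alpha_0$ forces $M_S\cdot C=0$. So $mM_S$ stays nef and Cartier
on the next model, and the same reasoning applies at each step. Thus every step
is $M_S$-trivial and $D_S$-negative. For all $\alpha\ge\alpha_0$, the variety
$\bar S$ is then a minimal model of $K_S+\Gamma_\alpha$. By the base point free
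theorem, $D_{\bar S}+\alpha M_{\bar S}$ is semi-ample.

Let $W$ be a resolution of $V$ mapping to $\bar S$, let $\phi\colon W\to Y$ be
the induced map, and let $G\ge0$ be the pullback of $D_{\bar S}$. The last two
assertions of the theorem hold by construction. Moreover $G$ is at most the
pullback of $D_S$, so $\phi_*G\le D_Y$ by \eqref{e-DS}. As $G$ is nef over $Y$,
the negativity lemma gives $G\le\phi^*D_Y$.
\end{proof}

\section{A counter-example and an application}

Abstract variations whose Hodge line is not semi-ample are given in
\cite[\S4.2]{BFMT}. The next example shows that this also happens for
lc-trivial fibrations. So a hypothesis such as \eqref{e-strict} is needed in
Theorem \ref{t-main}, and the perturbation is needed in Theorem \ref{t-pert}.
The underlying cyclic covers were studied in \cite{AP}.

\begin{exa}\label{exa}
Consider curves $C$ of genus two with a line bundle $\eta$ of order five. They
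form a family over a threefold \'etale over the moduli stack of curves. For
$5\nmid j$, the space $H^0(K_C+j\eta)$ has a single generator $s_j$. Write
$\Div s_1=p+q$, and put $B_C=-p-q$. Then $K_C+B_C\sim_\Q0$ and
$h^0(\rdup{-B_C})=1$. After compactifying and adding a vertical divisor, we get
an lc-trivial fibration. We show that $M_Y$ is not the pullback of a nef and big
divisor on any Ambro model. In particular it is not semi-ample.

Let $\V_j$ be the rank two local system given by the first cohomology of the
flat bundle $j\eta$. Its Hodge line is spanned by $s_j$, and the codifferential
of its period map is $s_js_{-j}\in H^0(2K_C)$. The moduli part is the Hodge line
of $\V_1$. By \eqref{e-nu} it has numerical dimension one.

Suppose that $M_Y$ is pulled back from a curve. Along a general fibre of $Y$
over this curve, the Hodge line of $\V_1$ is flat. So $\V_1$ splits there into
local systems of rank one, and it has finite monodromy by \cite[4.2.8]{De}. The
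Galois conjugate $\V_2$ then has finite monodromy too, so its period map is
constant along the fibre. Hence $s_2s_{-2}$ is proportional to $s_1s_{-1}$.

Let $\iota$ be the hyperelliptic involution, so that
$\Div s_{-j}=\iota(\Div s_j)$. We get $\Div s_2\le p+q+\iota p+\iota q$. The
divisor $\Div s_2$ is not linearly equivalent to $K_C$ or to $K_C\pm\eta$.
After exchanging $p$ and $q$ if necessary, it therefore equals $p+\iota q$.
Adding $\Div s_1$ gives $2p\sim K_C+3\eta\sim K_C-2\eta$. Thus
$2p=\Div s_{-2}=\iota p+q$. So $q=p=\iota p$ and $p+q\sim K_C$, which
contradicts $\eta\ne0$.
\end{exa}

\begin{proof}[Proof of Corollary \ref{c-klt}]
Let $\sigma\colon Y\to Z$ be an Ambro model with $(Y,B_Y)$ log smooth. Put
$\Delta_Y=B_Y^{>0}$ and $E=\Delta_Y-B_Y$. Then $(Y,\Delta_Y)$ is klt, and $E$ is
exceptional over $Z$ because $B_Z\ge0$. As $\kappa(N)\ge0$, there is
$$
0\le D_Y\sim_\Q\sigma^*N+E\sim_\Q K_Y+\Delta_Y+M_Y .
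$$
Take $\phi\colon W\to Y$ and $G$ from Theorem \ref{t-pert}. For small $\delta$,
the divisor $\phi^*M_Y+\delta G$ is semi-ample. Let $H$ be a general effective
representative of it, and define $\Delta_W$ by
$$
K_W+\Delta_W=\phi^*\big(K_Y+\Delta_Y-(1+\delta)E\big)+\delta(\phi^*D_Y-G)+H .
$$
For small $\delta$ the pair $(W,\Delta_W)$ is sub-klt, and
$K_W+\Delta_W\sim_\Q(1+\delta)\phi^*\sigma^*N$. The pushforward $\Delta_Z$ of
$\Delta_W$ is effective. Hence $(Z,\Delta_Z)$ is klt and
$K_Z+\Delta_Z\sim_\Q(1+\delta)N$. Finite generation now follows from
\cite{BCHM}.
\end{proof}

\end{document}
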